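\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\A}{\mathbf A}\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}\newcommand{\R}{\mathbf R}\newcommand{\Z}{\mathbf Z}
\newcommand{\sw}{\mathsf w}\newcommand{\m}{\mathfrak m}\newcommand{\cD}{\mathcal D}
\newcommand{\sC}{\mathscr C}\newcommand{\sE}{\mathscr E}
\newcommand{\sS}{\mathscr S}\newcommand{\sW}{\mathscr W}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\tr}{tr}
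\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Hom}{Hom}

\title{On the Cartan involution and the symplectic locus in the $\GL_{2n}$ eigenvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrera Salazar--Graham--Williams bounded the dimension of the symplectic families through a $p$-refined symplectic representation of $\GL_{2n}$, and showed that the bound is attained in non-critical slope and regular weight. We give a short proof, which uses no $L$-values and allows any weight. Transpose-inverse acts on a minimal complex computing overconvergent cohomology, with signs that alternate with the degree, and this forces the differentials to vanish. By a separate local argument, we prove their $p$-refined Friedberg--Jacquet conjecture.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi$ be a symplectic regular algebraic cuspidal automorphic representation of $\GL_{2n}(\A)$, and choose an ordering of its Satake parameters at $p$. Barrera Salazar, Graham and Williams \cite{BGW} discovered that the position of this ordering relative to the symplectic pairing governs two things:
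\begin{itemize}
\item[(1)] the symplectic families through the corresponding point of the eigenvariety; and
\item[(2)] the non-vanishing of the twisted period integrals used to build $p$-adic $L$-functions.
\end{itemize}
In this paper, we give a simpler proof of their main theorem, which concerns (1); this is Theorem \ref{thm:A}. They applied it to prove cases of a conjecture on (2). We prove the whole conjecture in Theorem \ref{thm:B}. The two proofs are independent.

\subsection{Symplectic families}

Suppose $\pi$ has weight $\lambda$, and $\pi_p$ is unramified with distinct Satake parameters. A \emph{$p$-refinement} $\tilde\pi=(\pi,\theta)$ is an ordering $\theta$ of these parameters.

\begin{question}
Over which weights does $\tilde\pi$ deform through symplectic representations?
\end{question}

The symplectic structure matches the parameters in pairs. There is a smallest standard parabolic $P$, with symmetric block sizes, for which this matching carries each block to its mirror image. One says that $\tilde\pi$ is \emph{optimally $P$-spin}. Let $X_P$ be the set of $r\le n$ at which a block of $P$ ends. The pure weights differing from $\lambda$ by a character of the Levi of $P$ form a space $\sW^P_{0,\lambda}$ of dimension $\#X_P+1$.

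\subsection{Previous work on classical families}

When $P$ is the Borel $B$, families have been constructed in two ways.
\begin{itemize}
\item[(I)] Xiang \cite{Xia18} deforms self-dual eigensystems using traces twisted by the Cartan involution and a twisted form of Franke's trace formula.
\item[(II)] In \cite{BDGJW}, following \cite{BDW}, \'etale symplectic families are obtained by interpolating a non-zero critical $L$-value. This needs $p$-adic branching laws, evaluation maps, and non-vanishing of zeta integrals at $p$ and $\infty$. General tame level needs a further change-of-level argument.
\end{itemize}
For general $P$, \cite{BGW} moves $\tilde\pi$ to a $B$-spin refinement by a chain of transpositions, applies (II), and transports the resulting family back by $p$-adic functoriality.

\subsection{Our results on symplectic families}

\begin{thmintro}\label{thm:A}
Let $\tilde\pi$ be optimally $P$-spin.
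\begin{itemize}
\item[(i)] Every symplectic family through $\tilde\pi$ lies over $\sW^P_{0,\lambda}$, so its dimension is at most $\#X_P+1$.
\item[(ii)] If $\tilde\pi$ has non-critical slope, then at new tame level exactly one symplectic family passes through $\tilde\pi$. It is \'etale over $\sW^P_{0,\lambda}$ at $\tilde\pi$, so its dimension is $\#X_P+1$.
\end{itemize}
\end{thmintro}

This is the main theorem of \cite{BGW}, in the strong form of \S4.4 \emph{op.\ cit.}, except that (ii) there also assumes $\lambda$ is regular.

Our proof of (i) condenses theirs. The main simplification is in (ii), where we treat all $P$ at once and use neither (I) nor (II). Near $\tilde\pi$, overconvergent cohomology over $\sW^P_{0,\lambda}$ is computed by a complex $C$ of free modules whose differential $d$ vanishes at $\lambda$. The map $g\mapsto{}^tg^{-1}$, followed by a Hecke operator, gives an endomorphism of $C$ whose value at $\lambda$ is $(-1)^q$ in degree $q$. This can commute with $d$ only if $d=0$. So the cohomology is free, which produces the family, and the same endomorphism shows that its classical points are essentially self-dual. The proof relies only on general facts about the cohomology of $\GL_{2n}$, which we state in \S\ref{sec:facts}.

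Several ingredients are borrowed. The involution on distributions appears in \cite{Xia18}, and the alternating sign underlies the classical use of Lefschetz numbers to detect cusp forms (see \cite{BLS96}). Minimal complexes were used to study the $\GL_n$ eigenvariety by Hansen--Thorne \cite{HT17}; for recent work on its local structure, see \cite{BGW26}. Lemma \ref{lem:switch} is a Hecke-operator version of the refinement-switching in \cite{BGW}.

\subsection{Non-vanishing of twisted period integrals}

Let $Z_H(\varphi,\chi,s)$ be the Friedberg--Jacquet integral \cite{FJ93} over $H=\GL_n\times\GL_n$, formed with a Hecke character $\eta$. Let $Q$ be the $(n,n)$-parabolic. The remaining notation below is fixed in \S\ref{sec:spin} and \S\ref{sec:FJ}, and $L$ denotes the completed $L$-function.

\begin{thmintro}\label{thm:B}
Let $\pi$ be regular algebraic cuspidal, and unramified at $p$ with distinct Satake parameters. Let $P$ be a spin parabolic, $\alpha^P$ a $P$-refinement, and $\chi$ a finite order character of conductor $p^\beta>1$. For each $s\in\C$, the following are equivalent:
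\begin{itemize}
\item[(1)] $Z_H(ut_P^\beta\varphi,\chi,s)\ne0$ for some $\alpha^P$-eigenvector $\varphi\in\pi^{J_P}$;
\item[(2)] $P\subset Q$, $\pi$ is $\eta$-symplectic, $\alpha^P$ is $P$-spin, and $L(\pi\times\chi,s)\neq0$.
\end{itemize}
\end{thmintro}

This is conjectured in \cite[\S1.5]{BGW}. There (2)$\Rightarrow$(1) is proved with intertwining operators, and the converse is proved globally under hypotheses on the weight and slope. We obtain both directions from one local calculation. It is guided by the principle that invariant functionals descend to Jacquet modules \cite{KT08,Lag08}.

\section*{Set-up and notation}

Let $G=\GL_{2n}$ and $i'=2n+1-i$. Fix $\C\cong\overline\Q_p$. Rigid spaces are taken over a large enough finite extension of $\Q_p$, and we extend scalars to $\overline\Q_p$ when discussing eigensystems.

A standard parabolic $P=L_PN_P$ cuts $\{1,\dots,2n\}$ into \emph{blocks}. Let $W_P$ be the group of permutations preserving each block, $J_P\subset G(\Z_p)$ the parahoric subgroup, and $\Iw=J_B$. We call $P$ \emph{spin} if $i\mapsto i'$ permutes its blocks. Bars denote opposite groups. Induction and Jacquet modules are normalised.

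A regular algebraic cuspidal automorphic representation (RACAR) $\Pi$ has \emph{weight} $\mu$ if it is cohomological for $V_\mu^\vee$, where $V_\mu$ has highest weight $\mu$. Then $\mu$ is \emph{pure}: $\mu_i+\mu_{i'}=\sw(\mu)$ is independent of $i$ \cite[Lem.\ 4.9]{Clo90}. We call $\Pi$ \emph{$\eta$-symplectic} if the partial $L$-function $L(\wedge^2\Pi\otimes\eta^{-1},s)$ has a pole at $s=1$. We have
\begin{equation}\label{eq:parity}\tag{$\dagger$}
\Pi\text{ is $\eta$-symplectic}\iff \Pi\cong\Pi^\vee\otimes\eta\ \text{ and }\ \eta_\infty(a)=a^{\sw(\mu)}\text{ for all }a\in\R^\times.
\end{equation}
Indeed, $\Pi\cong\Pi^\vee\otimes\eta$ holds exactly when the twisted exterior or symmetric square has a pole. The parameter of $\Pi_\infty$ then preserves a non-degenerate alternating, respectively symmetric, form with multiplier $\eta_\infty$ \cite[\S5]{GR13}. This parameter is a sum of distinct irreducible planes of determinant $a^{\sw(\mu)}$, so the form is alternating exactly when $\eta_\infty$ equals that determinant.

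\part{Dimensions of symplectic families}

\section{The symplectic locus in the eigenvariety}

Throughout Part I, $\pi$ is an $\eta$-symplectic RACAR of weight $\lambda$, unramified at $p$ with distinct Satake parameters. By \eqref{eq:parity}, $\eta=\eta_0|\cdot|^{\sw(\lambda)}$ with $\eta_0$ of finite order, and $\eta_0$ is unramified wherever $\pi$ is. Put $\eta_\mu=\eta_0|\cdot|^{\sw(\mu)}$ for any pure algebraic weight $\mu$.

\subsection{$P$-spin refinements}\label{sec:spin}

For $0\le r\le 2n$ and $1\le i\le 2n$, put
\[
t_r=\diag(pI_r,I_{2n-r}),\qquad U_r=[\Iw\,t_r\,\Iw],\qquad Y_i=p^{(2i-2n-1)/2}\,U_iU_{i-1}^{-1}.
\]
In any irreducible representation of $G(\Q_p)$, the eigenvalues of $Y_1,\dots,Y_{2n}$ on a common Iwahori-fixed eigenvector list the cuspidal support \cite{Cas80,HKP10}. The space $\pi_p^{\Iw}$ has a basis $\{v_\theta\}$, indexed by the orderings $\theta=(\theta_1,\dots,\theta_{2n})$ of the Satake parameters, with $Y_iv_\theta=\theta_iv_\theta$. As $\pi_p$ is an irreducible principal series, no ratio $\theta_i/\theta_j$ equals $p$.

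Given $\theta$, there is a unique permutation $\gamma$ such that
\begin{equation}\label{eq:gamma}
\theta_i\,\theta_{\gamma(i)'}=\eta_p(p)\qquad\text{for all }i.
\end{equation}
The involution $i\mapsto\gamma(i)'$ has no fixed points, as the Satake parameter is symplectic.

\begin{definition}\label{def:spin}
For a spin parabolic $P$, we call $\theta$ \emph{$P$-spin} if $\gamma\in W_P$.
\end{definition}

This says that the involution carries each block to its mirror image. Equivalently, $\theta$ can be rearranged within blocks so that $\theta_i\theta_{i'}=\eta_p(p)$ for all $i$, which is the definition in \cite{BGW}.

For any permutation $\delta$, let $P_\delta$ be the smallest standard parabolic with $\delta\in W_{P_\delta}$. Thus $r$ and $r+1$ share a block of $P_\delta$ if and only if $i\le r<\delta(i)$ for some $i$. Since $i\mapsto i'$ conjugates $\gamma$ to $\gamma^{-1}$, the parabolic $P_\gamma$ is spin. For the rest of Part I, fix $\tilde\pi=(\pi,\theta)$ and let $P=P_\gamma$, so that $\tilde\pi$ is optimally $P$-spin.

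\subsection{The eigenvariety}

Let $K=K^p\,\Iw$ be a level with $\pi_f^K\ne0$, where $K^p$ is maximal outside a finite set $\Sigma\not\ni p$. Let $S_K=G(\Q)\backslash G(\A)/KK_\infty^\circ$, where $K_\infty^\circ=\R_{>0}\mathrm{SO}(2n)$. Let $\mathcal H$ be the algebra generated by the spherical Hecke operators outside $\Sigma\cup\{p\}$ and the normalised operators $U_r^\circ$. In algebraic weight $\mu$, we have $U_r^\circ=p^{\mu_1+\dots+\mu_r}U_r$.

The eigenvariety $\sE$ of \cite{Han17} is locally finite over the weight space $\sW$. Its points of weight $\mu$ are the finite slope $\mathcal H$-eigensystems in $H^\bullet_c(S_K,\cD_\mu)$, where $\cD_\mu$ is the module of locally analytic distributions. The functions $Y_i^\circ=p^{(2i-2n-1)/2}U_i^\circ/U_{i-1}^\circ$ are units on $\sE$, and equal $p^{\mu_i}Y_i$ at classical points of weight $\mu$. An eigensystem of dominant algebraic weight $\mu$ has \emph{non-critical slope} if
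\[
v_p(U_r^\circ)<\mu_r-\mu_{r+1}+1\qquad\text{for }1\le r<2n.
\]
Write $x$ for the eigensystem of $\tilde\pi$.

For a standard parabolic $P'$ and a pure weight $\nu$, let $\sW^{P'}_{0,\nu}\subset\sW$ be the closed subspace of pure weights $\mu$ with $\mu_r-\mu_{r+1}=\nu_r-\nu_{r+1}$ whenever $r$ and $r+1$ share a block of $P'$. The space $\sW^P_{0,\lambda}$ is a translate of the character space of $(\Z_p^\times)^{\#X_P+1}$.

\begin{definition}
A point of $\sE$ of weight $\mu$ is \emph{symplectic} if it comes from an $\eta_\mu$-symplectic RACAR of weight $\mu$. The \emph{symplectic locus} $\sS$ is the reduced Zariski closure of these points. A \emph{symplectic family} through $x$ is an irreducible component of a neighbourhood of $x$ in $\sS$ which contains $x$ and a Zariski-dense set of symplectic points. We identify families that agree near $x$.
\end{definition}

\begin{remark}
We keep $\eta_0$ fixed, as is done implicitly in \cite[\S5.3]{BGW}. This loses nothing. Only finitely many $\eta_0$ occur at level $K$, as they are unramified outside $\Sigma$ and $\eta_0^n$ is the finite order part of a central character. Both conditions in \eqref{eq:parity} are closed on $\sE$, so the locus attached to a given $\eta_0$ can contain $x$ only if $\pi$ is symplectic for that $\eta_0$. There is just one such $\eta_0$ unless $\pi$ has a self-twist, and in that case $P$ itself is defined only after choosing $\eta_0$.
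\end{remark}

\subsection{Main results}

Theorem \ref{thm:A} follows at once from the next two statements.

\begin{theorem}\label{thm:upper}
Suppose $x\in\sS$. Then a Zariski-open neighbourhood of $x$ in $\sS$ lies over $\sW^P_{0,\lambda}$. Hence so does every irreducible subspace of $\sS$ through $x$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Suppose $x$ has non-critical slope, and $K^p$ is the new level of $\pi$. Then $x\in\sS$, and the weight map identifies a neighbourhood $\sC$ of $x$ in $\sS$ with a polydisc around $\lambda$ in $\sW^P_{0,\lambda}$. The symplectic points are Zariski-dense in $\sC$.
\end{theorem}

\section{Weight obstructions: proof of Theorem \ref{thm:upper}}

For a permutation $\delta$ and a pure dominant algebraic weight $\nu$, let $Z(\delta,\nu)\subset\sE$ be the Zariski-closed set of points that lie over $\sW_{0,\nu}^{P_\delta}$ and satisfy
\begin{equation}\label{eq:Z}
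Y_i^\circ\,Y^\circ_{\delta(i)'}=\eta_{0,p}(p)\,p^{\nu_i-\nu_{\delta(i)}}\qquad\text{for all }i.
\end{equation}
At a symplectic point of weight $\nu$, the cuspidal support $\{p^{-\nu_i}Y_i^\circ\}$ is stable under $z\mapsto\eta_{0,p}(p)p^{-\sw(\nu)}z^{-1}$. So the point lies in $Z(\delta,\nu)$ for some $\delta$.

The set $Z(\delta,\nu)$ depends on $\nu$ only through the integers $\nu_r-\nu_{r+1}$, for $r,r+1$ in the same block of $P_\delta$. For such an $r$, choose $i\le r<\delta(i)$. By dominance and \eqref{eq:Z}, on $Z(\delta,\nu)$ we have
\[
0\le\nu_r-\nu_{r+1}\le\nu_i-\nu_{\delta(i)}=v_p\big(Y_i^\circ\, Y^\circ_{\delta(i)'}\big).
\]
A unit has bounded valuation on an affinoid, so each affinoid meets only finitely many distinct sets $Z(\delta,\nu)$. Any union of them is therefore Zariski-closed. In particular, they cover $\sS$.

If $x\in Z(\delta,\nu)$, then $\lambda\in\sW_{0,\nu}^{P_\delta}$, so $Z(\delta,\nu)=Z(\delta,\lambda)$. Evaluating \eqref{eq:Z} at $x$ gives $\theta_i\theta_{\delta(i)'}=\eta_p(p)$, so $\delta=\gamma$. Removing from $\sS$ all the $Z(\delta,\nu)$ that miss $x$ thus leaves a Zariski-open neighbourhood of $x$ inside $Z(\gamma,\lambda)$, and this lies over $\sW^P_{0,\lambda}$.\qed

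\section{Existence of $P$-spin families}

We now assume the hypotheses of Theorem \ref{thm:lower}. Let $\Omega=\mathrm{Sp}(R)$ be a small polydisc around $\lambda$ in $\sW^P_{0,\lambda}$, which we shrink freely. Let $\m\subset R$ be the ideal of $\lambda$, and $\kappa$ the universal weight.

\subsection{Recap on cohomology}\label{sec:facts}

Let $\mathcal A_\Omega^P$ be the module of locally analytic $f:J_P\to R$ such that:
\begin{itemize}
\item $f(bg)=\kappa(b)f(g)$ for $b\in\overline B\cap J_P$; and
\item for each $g$, the function $l\mapsto f(lg)$ on $L_P(\Z_p)$ is the character $\kappa-\lambda$ times an algebraic function.
\end{itemize}
The group $J_P$ acts by right translation. The continuous dual $\cD_\Omega^P$ is the module of parahoric distributions of \cite[\S3.2]{BW21}. Restricting distributions gives a map $\cD_\Omega\to\cD_\Omega^P$, and $J_P$-equivariant maps $\cD_\mu^P\to V_\mu^\vee$ for dominant algebraic $\mu\in\Omega$. We use the following general facts.

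\begin{itemize}
\item[(F1)] \emph{Finite slope parts} (\cite[\S\S3--4]{Han17}, \cite[\S5]{BW21}). Fix $h$. For $\Omega$ small, the slope $\le h$ parts of $R\Gamma_c(S_K,\cD_\Omega)$ and $R\Gamma(S_K,\cD^P_\Omega)$, with respect to $U_1^\circ\cdots U_{2n-1}^\circ$, are perfect Hecke-stable direct summands in the derived category of $R$-modules. They commute with specialisation.

\item[(F2)] \emph{Classicality} (\cite[Thm.\ 4.4, \S1.4]{BW21}). If $y$ has non-critical slope, then $\cD_\mu\to\cD_\mu^P\to V_\mu^\vee$ induce isomorphisms on the generalised $y$-eigenspaces in both $H_c^\bullet$ and $H^\bullet$.

\item[(F3)] \emph{Cuspidal cohomology} (\cite{FS98,JS81} and Poincar\'e duality). Localised at the spherical eigensystem of a RACAR $\Pi$ of weight $\mu$, the map $H_c^\bullet(S_K,V_\mu^\vee)\to H^\bullet(S_K,V_\mu^\vee)$ is an isomorphism, with target $\Pi_f^K\otimes H^\bullet(\mathfrak g,K_\infty^\circ;\Pi_\infty\otimes V_\mu^\vee)$.

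\item[(F4)] \emph{Interior cohomology} (\cite[\S3.5]{Clo90}, \cite{MW89}). Every eigensystem in the image of $H_c^\bullet(S_K,V_\mu^\vee)\to H^\bullet(S_K,V_\mu^\vee)$ comes from a discrete automorphic representation that is cohomological for $V_\mu^\vee$. Given an unramified prime $\ell$, a discrete representation is cuspidal if and only if no two of its Satake parameters at $\ell$ have ratio $\ell$.

\item[(F5)] \emph{Cohomology at infinity} (\cite[Lem.\ 3.14]{Clo90}, \cite[\S5]{VZ84}). Let $\mathfrak p$ be the space of traceless symmetric matrices. For $\Pi$ as in (F3),
\[
H^\bullet(\mathfrak g,K_\infty^\circ;\Pi_\infty\otimes V_\mu^\vee)=\Hom_{\mathrm{SO}(2n)}(\wedge^\bullet\mathfrak p,\Pi_\infty\otimes V_\mu^\vee).
\]
This has total dimension $2^n$, and all its elements take values in a single irreducible $\mathrm O(2n)$-subrepresentation $\tau\subset\Pi_\infty\otimes V_\mu^\vee$.
\end{itemize}

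We spell out the last assertion. On $\mathrm{SL}_{2n}(\R)$, $\Pi_\infty$ is a sum of two Vogan--Zuckerman modules, exchanged by $\mathrm O(2n)$. After tensoring with $V_\mu^\vee$, each shares exactly one $\mathrm{SO}(2n)$-type with $\wedge^\bullet\mathfrak p$, and contains it once. These two types have highest weights $(2n,2n-2,\dots,4,\pm2)$, and $\tau$ is their sum.

\subsection{The minimal complex}

By (F2) and (F3), $x$ is a point of $\sE$. Fix $h$ larger than its slope. Take a small polydisc $\mathscr U\subset\sW$ with $\Omega=\mathscr U\cap\sW^P_{0,\lambda}$, and let $\sE_x$ be the connected component through $x$ of the slope $\le h$ part of $\sE$ over $\mathscr U$. That part is finite over $\mathscr U$, so shrinking $\mathscr U$ makes $\sE_x$ an arbitrarily small neighbourhood of $x$. Fixing a prime $\ell\notin\Sigma\cup\{p\}$, we may therefore assume:
\begin{itemize}
\item[(a)] $x$ is the only point of $\sE_x$ above $\lambda$, and each $v_p(U_r^\circ)$ is constant on $\sE_x$;
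\item[(b)] at no point of $\sE_x$ do two Satake parameters $z_i,z_j$ at $\ell$ have ratio $\ell$.
\end{itemize}
For (b), note that the Hecke operator $\prod_{i\ne j}(z_i-\ell z_j)$ is non-zero at $x$.

The Hecke algebra acts on each complex in (F1) through a finite $R$-algebra. After shrinking, an idempotent of this algebra cuts out a summand whose fibre at $\lambda$ computes the generalised $x$-eigenspace. Call these summands
\[
C_c\subset R\Gamma_c(S_K,\cD_\Omega),\qquad C\subset R\Gamma(S_K,\cD_\Omega^P).
\]
The points of $\sE_x$ above $\mu\in\Omega$ are the eigensystems in the cohomology of the fibre of $C_c$ at $\mu$. By (F2) and (F3), the natural Hecke-equivariant map $C_c\to C$ is a quasi-isomorphism at $\lambda$. By Nakayama's lemma, we may assume it is one over $\Omega$.

Shrinking again, represent $C$ by a bounded complex of finite free $R$-modules with $d\equiv0\bmod\m$. The generalised $x$-eigenspace in $\pi_f^K$ is the line spanned by $v=v^{\mathrm{new}}\otimes v_\theta$, by uniqueness of new vectors \cite{JPSS81}. Hence
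\begin{equation}\label{eq:fibre}
C^q/\m C^q=H^q(S_K,V_\lambda^\vee)_x=v\otimes\Hom_{\mathrm{SO}(2n)}(\wedge^q\mathfrak p,\tau),
\end{equation}
and $C$ has total rank $2^n$.

\subsection{The Cartan involution}

Let $w_0\in G(\Q_p)\subset G(\A)$ be the antidiagonal permutation matrix, and put $g^*=w_0\,{}^tg^{-1}w_0$ for $g\in G(\A)$. Away from $p$ this is transpose-inverse. At $p$ it preserves $\overline B$ and $\Iw$, and also $L_P$ and $J_P$, since $P$ is spin.

Let $\sw_\Omega:\Z_p^\times\to R^\times$ be the purity weight of $\kappa$, so that $\kappa(t^*)=\kappa(t)\,\sw_\Omega(\det t)^{-1}$ for diagonal $t$. Then $f^*(g)=\sw_\Omega(\det g)f(g^*)$ defines an involution of $\mathcal A_\Omega^P$, which preserves $V_\mu$ in each dominant algebraic weight $\mu$. Its dual $m\mapsto m^*$ on $\cD_\Omega^P$ satisfies
\begin{equation}\label{eq:star}
(km)^*=\sw_\Omega(\det k)^{-1}\,k^*m^*\qquad(k\in J_P).
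\end{equation}
Define a character of $\Q^\times\backslash\A^\times/\R_{>0}$ by $\eta_\Omega(a)=\eta_0(a)\,\sw_\Omega(|a|a_\infty^{-1}a_p)$. It restricts to $\sw_\Omega$ on $\Z_p^\times$.

Local sections of $\cD_\Omega^P$ on $S_K$ are locally defined functions $s$ on $G(\Q)\backslash G(\A)$, locally constant in $g_\infty$, with $s(gk)=k_p^{-1}s(g)$ for $k\in KK_\infty^\circ$. Put
\[
(\Theta s)(g)=\eta_\Omega(\det g)\cdot s({}^tg^{-1}w_0)^*.
\]
By \eqref{eq:star}, this is a local section of level $K'=\{k\in K^*:\eta_0(\det k)=1\}$, a group that differs from $K$ only at $\Sigma$. We obtain an $R$-linear map
\[
\Theta:R\Gamma(S_K,\cD_\Omega^P)\longrightarrow R\Gamma(S_{K'},\cD_\Omega^P),
\]
compatible with the maps given by the same formula for the coefficients $V_\mu^\vee$.

The comparison in (F3) sends a section $s$ of $V_\mu^\vee$ to the function $g\mapsto g_\infty^{-1}g_ps(g)$. In weight $\mu$ we have $\eta_\Omega(a)=\eta_\mu(a)(a_p/a_\infty)^{\sw(\mu)}$. Substituting, and using \eqref{eq:star}, we find that $\Theta$ acts on $V_\mu^\vee$-valued functions as $\vartheta\otimes A$, where
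\[
(\vartheta\phi)(g)=\eta_\mu(\det g)\,\phi({}^tg^{-1}w_0),\qquad A(m)=(w_0m)^*.
\]
These operators satisfy
\begin{equation}\label{eq:equiv}
\vartheta\circ g=\eta_\mu(\det g)\,g^*\circ\vartheta\quad(g\in G(\A)),\qquad
A\circ g=\det(g)^{-\sw(\mu)}\,{}^tg^{-1}\circ A\quad(g\in G(\C)).
\end{equation}
Since $\Pi\circ *\cong\Pi^\vee$, multiplicity one shows that $\vartheta$ carries the space of a cuspidal $\Pi$ onto that of $\Pi^\vee\otimes\eta_\mu$. In particular, for $\mu=\lambda$ it preserves $\pi$, where it factors as $\vartheta_f\otimes\vartheta_\infty$ by Schur's lemma.

\begin{lemma}\label{lem:sign}
There is a constant $c\ne0$ such that $\Theta(v\otimes\omega)=(-1)^qc\cdot\vartheta_f(v)\otimes\omega$ for all $q$ and all $\omega\in\Hom_{\mathrm{SO}(2n)}(\wedge^q\mathfrak p,\tau)$.
\end{lemma}

\begin{proof}
Transpose-inverse acts by $-1$ on $\mathfrak p$, so $\Theta$ sends $v\otimes\omega$ to
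\[
(-1)^q\,\vartheta_f(v)\otimes\big((\vartheta_\infty\otimes A)\circ\omega\big).
\]
Transpose-inverse also fixes $\mathrm O(2n)$ pointwise, and by \eqref{eq:parity} the two characters in \eqref{eq:equiv} cancel on $G(\R)$. So the bijection $\vartheta_\infty\otimes A$ commutes with $\mathrm O(2n)$. By (F5) it preserves $\tau$, and so acts on $\tau$ by a non-zero scalar $c$.
\end{proof}

\subsection{Refinement-switching}

The map $\Theta$ may change both the level and the refinement. One Hecke operator undoes both changes.

\begin{lemma}\label{lem:switch}
There is a finite linear combination $\Xi$ of double cosets $[KgK']$, with $g\in J_P\times\prod_{\ell'\in\Sigma}G(\Q_{\ell'})$, such that $\Xi\,\vartheta_f(v)=v$.
\end{lemma}

\begin{proof}
The vector $\vartheta_f(v)$ is a non-zero pure tensor, spherical outside $\Sigma\cup\{p\}$. At $\Sigma$, irreducibility expresses the new vector as a combination of translates of the $\Sigma$-component of $\vartheta_f(v)$, and we average this expression over $K_\Sigma$. It remains to treat $p$.

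As $t_r^*=p^{-1}t_{2n-r}$, \eqref{eq:equiv} gives $\vartheta_fY_i=\eta_p(p)Y_{i'}^{-1}\vartheta_f$. By \eqref{eq:gamma}, $Y_{i'}$ therefore acts on $\vartheta_f(v)$ by $\theta_{\gamma(i)'}$. Since $\gamma\in W_P$ and $P$ is spin, the ordering attached to $\vartheta_f(v)$ differs from $\theta$ by an element of $W_P$.

It now suffices to show, for any ordering $\xi$ and simple reflection $s=(r,r+1)\in W_P$, that $v_{s\xi}$ is a combination of $v_\xi$ and $T_sv_\xi$, where $T_s=[\Iw\,s\,\Iw]$. By the Bernstein relations \cite{HKP10}, $T_s$ commutes with $Y_i$ for $i\ne r,r+1$, and
\[
(T_s-p)(T_s+1)=0,\qquad T_sY_{r+1}T_s=pY_r.
\]
The commutation gives $T_sv_\xi=av_\xi+bv_{s\xi}$. If $b=0$, then $a\in\{p,-1\}$ and $a^2\xi_{r+1}=p\xi_r$. This gives $\xi_r/\xi_{r+1}=p^{\pm1}$, which is impossible. So $b\ne0$.
\end{proof}

Since all of $J_P$ acts on $\cD_\Omega^P$, the operator $\Xi$ defines a map $R\Gamma(S_{K'},\cD_\Omega^P)\to R\Gamma(S_K,\cD_\Omega^P)$. This is the reason for using parahoric distributions. Let $\Phi:C\to C$ be $c^{-1}\Xi\Theta$, followed by the projection onto $C$. As $C$ is a bounded complex of free modules, we may represent $\Phi$ by a chain map.

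\begin{proposition}\label{prop:free}
The differential of $C$ is zero. After shrinking $\Omega$, the map $\Phi$ is invertible.
\end{proposition}

\begin{proof}
By \eqref{eq:fibre} and Lemmas \ref{lem:sign} and \ref{lem:switch}, $\Phi\equiv(-1)^q\bmod\m$ on $C^q$. This gives the second claim. Suppose $d\equiv0\bmod\m^k$. Then on $C^q$ we have
\[
0=d\Phi-\Phi d\equiv2(-1)^qd\pmod{\m^{k+1}}.
\]
By induction, the entries of $d$ lie in $\bigcap_k\m^k$. This is zero, as $R$ is a Noetherian domain.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

By Proposition \ref{prop:free}, $C$ is a free $R$-module of rank $2^n$ with an action of $\mathcal H$. The points of $\sE_x$ above $\mu\in\Omega$ are the eigensystems in its fibre $C_\mu$.

Call $\mu\in\Omega$ \emph{good} if $\mu-\lambda$ is algebraic and dominant. The dominant pure characters of $L_P$ form a cone of rank $\#X_P+1$, and their multiples by $(p-1)p^k$ are close to $0$ for $k$ large. So the good weights are Zariski-dense in $\Omega$.

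\begin{lemma}\label{lem:good}
Above each good weight $\mu$ there is exactly one point of $\sE_x$, and it is symplectic.
\end{lemma}

\begin{proof}
Every point $y\in\sE_x$ above $\mu$ has non-critical slope, by (a) and because $\mu_r-\mu_{r+1}\ge\lambda_r-\lambda_{r+1}$. By (F2), the quasi-isomorphism $C_c\to C$ thus specialises to an isomorphism
\[
\bigoplus_yH^\bullet_c(S_K,V_\mu^\vee)_y\xrightarrow{\ \sim\ }\bigoplus_yH^\bullet(S_K,V_\mu^\vee)_y=C_\mu.
\]
By (F4) and (b), each $y$ comes from a RACAR $\pi_y$ of weight $\mu$. By (F3) and (F5), each summand has dimension at least $2^n=\dim C_\mu$. So there is exactly one $y$.

The map $\Theta$ sends the cohomology of $\pi_y$ to that of $\pi_y^\vee\otimes\eta_\mu$. Both $\Xi$ and the projection onto $C_\mu$ commute with the spherical Hecke operators. Since $\Phi$ is non-zero on $C_\mu$, strong multiplicity one gives $\pi_y\cong\pi_y^\vee\otimes\eta_\mu$. As $\Omega$ is connected, $\sw_\Omega(-1)$ is constant, so $\sw(\mu)\equiv\sw(\lambda)\bmod2$. Hence $\eta_{\mu,\infty}(a)=a^{\sw(\mu)}$, and $y$ is symplectic by \eqref{eq:parity}.
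\end{proof}

Let $\sC=(\sE_x\times_{\mathscr U}\Omega)^{\mathrm{red}}$. Its coordinate ring is generated over $R$ by $\mathcal H$. For $T\in\mathcal H$, put $a_T=2^{-n}\tr(T\,|\,C)\in R$. By Lemma \ref{lem:good}, the endomorphism $(T-a_T)^{2^n}$ of $C$ vanishes at all good weights, so it is zero. Thus $T=a_T$ on $\sC$, and $\sC\to\Omega$ is a closed immersion. It is surjective and $\Omega$ is reduced, so it is an isomorphism.

By Lemma \ref{lem:good}, the symplectic points are Zariski-dense in $\sC$, so $\sC\subset\sS$. By Theorem \ref{thm:upper}, after shrinking we also have $\sS\cap\sE_x\subset\sC$. So $\sC$ is a neighbourhood of $x$ in $\sS$. This proves Theorem \ref{thm:lower}, and with it Theorem \ref{thm:A}.\qed

\begin{remark}
The family $\sC$ is never just the line of norm twists, because non-critical slope forces $n\in X_P$ (cf.\ \cite{Roc23}). Indeed, put $k_i=(2i-2n-1)/2-\lambda_i$. As the slopes are non-negative and non-critical, $v_p(\theta_i)\le k_i+v_p(U_i^\circ)<k_{i+1}$. For $i<j\le n$, this gives $v_p(\theta_i\theta_j)<k_n+k_{n+1}=v_p(\eta_p(p))$. So no two of $\theta_1,\dots,\theta_n$ are paired, and $\gamma$ preserves $\{1,\dots,n\}$.
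\end{remark}

\part{$p$-refined Friedberg--Jacquet integrals}

\section{Statement of the local result}\label{sec:FJ}

Let $\pi_p$ now be any irreducible unramified principal series of $G(\Q_p)$ with distinct Satake parameters, and $P$ any spin parabolic. Let $n(X)=\left(\begin{smallmatrix}1&X\\&1\end{smallmatrix}\right)$ for $X\in M_n(\Q_p)$, and $u=n(-w_n)$, where $w_n\in\GL_n$ is the antidiagonal permutation matrix. Let $t_P$ be the diagonal matrix equal to $p^{k-1},\dots,p,1$ on the $k$ successive blocks of $P$. A \emph{$P$-refinement} $\alpha^P$ is a system of eigenvalues on $\pi_p^{J_P}$ for the operators $[J_Pt_rJ_P]$, where $r$ runs over the ends of the blocks.

Suppose $\pi_p$ has a Shalika functional, that is, a linear form $\Lambda\ne0$ with
\[
\Lambda\big(\diag(g,g)n(X)\varphi\big)=\eta_p(\det g)\,\psi(\tr X)\,\Lambda(\varphi),
\]
where $\psi$ has conductor $\Z_p$. The Satake parameter is then symplectic \cite[Prop.\ 1.3]{AG94}, so Definition \ref{def:spin} applies. We call $\alpha^P$ \emph{$P$-spin} if its eigenvalues are $p^{r(2n-r)/2}\theta_1\cdots\theta_r$ for some $P$-spin ordering $\theta$. This means that $\alpha^P$ is a transfer from $\mathrm{GSpin}_{2n+1}$, whose refinements come from the orderings with $\theta_i\theta_{i'}=\eta_p(p)$. Put
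\[
f_\varphi(y)=\Lambda(\diag(y,1)\varphi),\qquad
\zeta_p(\varphi,\chi_p,s)=\int_{\GL_n(\Q_p)}f_\varphi(y)\,\chi_p(\det y)\,|\det y|^{s-1/2}\,dy.
\]
The integral converges for $\mathrm{Re}(s)\gg0$ and continues meromorphically. The following is the local conjecture of \cite[\S8.2]{BGW}.

\begin{theorem}\label{thm:local}
Let $\chi_p$ have conductor $p^\beta>1$, and let $s\in\C$. Then $\zeta_p(ut_P^\beta\varphi,\chi_p,s)\ne0$ for some $\alpha^P$-eigenvector $\varphi\in\pi_p^{J_P}$ if and only if $P\subset Q$ and $\alpha^P$ is $P$-spin.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}, given Theorem \ref{thm:local}]
By \cite[Props.\ 2.2, 2.3, 3.1]{FJ93} (and \cite{AGJ09} at infinity), $Z_H$ vanishes identically unless $\pi$ is $\eta$-symplectic. In that case, on pure tensors it equals $L(\pi\times\chi,s)\prod_v\zeta_v/L_v$, where each $\zeta_v/L_v$ is entire and is a non-zero functional for every $s$. As $\chi_p$ is ramified, $L_p=1$. The components of $\varphi$ away from $p$ are unconstrained, so the result follows.
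\end{proof}

\section{Proof of Theorem \ref{thm:local}}

We write $\doteq$ for equality up to a non-zero factor. Let $t_P^\beta=\diag(e_1,\dots,e_{2n})$, and put $a=\diag(p^{-\beta}e_i/e_{i'})_{1\le i\le n}$.

\subsection{The local zeta integral}

The first step is the Gauss sum calculation of \cite[\S9.1]{BGW}, which we do with a single average.

\begin{lemma}\label{lem:gauss}
For $\varphi\in\pi_p^{\Iw}$ and $s\in\C$, we have $\zeta_p(ut_P^\beta\varphi,\chi_p,s)\doteq f_\varphi(w_na)$. This vanishes if $P\not\subset Q$.
\end{lemma}

\begin{proof}
Write $t_P^\beta=\diag(z_1,z_2)$ with $z_i\in\GL_n(\Q_p)$. Then
\[
\diag(g,1)\,u\,t_P^\beta=n(-gw_n)\diag(z_2,z_2)\diag(z_2^{-1}gz_1,1).
\]
Substituting $g=-w_nz_1yz_1^{-1}$ gives, for $\mathrm{Re}(s)\gg0$,
\[
\zeta_p(ut_P^\beta\varphi,\chi_p,s)\doteq\int\psi(\tr y)\chi_p(\det y)\cdot|\det y|^{s-1/2}f_\varphi(p^\beta w_nay)\,dy.
\]
Let $\Gamma\subset\GL_n(\Z_p)$ be the group of matrices that are upper triangular modulo $p^\beta$. The second factor of the integrand is right $\Gamma$-invariant, so we may replace the first by its average over $yk$, for $k\in\Gamma$.

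We have $\chi_p(\det k)=\prod_i\chi_p(k_{ii})$ and $\tr(yk)=\sum_{i,j}y_{ij}k_{ji}$, so this average factors into one integral for each entry of $k$. The off-diagonal integrals are non-zero exactly when $y_{ij}\in\Z_p$ for $i>j$, and $y_{ij}\in p^{-\beta}\Z_p$ for $i<j$. The diagonal ones are Gauss sums, non-zero exactly when $y_{ii}\in p^{-\beta}\Z_p^\times$. So the average is a non-zero multiple of the indicator function of $p^{-\beta}\Gamma$. This proves the formula for $\mathrm{Re}(s)\gg0$, and hence for all $s$, as the implied factor is an exponential in $s$.

Since $n(X)$ fixes $\varphi$ for $X\in M_n(\Z_p)$, we have $f_\varphi(y)=\psi(\tr yX)f_\varphi(y)$ for such $X$. So $f_\varphi$ is supported on integral matrices. If $P\not\subset Q$, then $e_n=e_{n+1}$, and $a$ is not integral.
\end{proof}

\subsection{Explicit eigenvectors}

For an ordering $\theta$, let $\rho_\theta$ be the irreducible principal series of $L_P(\Q_p)$ with parameter $\theta$, so that $\pi_p\cong\Ind_{\overline P}^G\rho_\theta$. In this model, let $\varphi_\theta$ be the function supported on $\overline PN_P(\Z_p)=\overline PJ_P$ whose value on $N_P(\Z_p)$ is a fixed non-zero spherical vector. It is $J_P$-invariant.

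Let $r$ be the end of a block, and write $J_Pt_rJ_P=\bigsqcup_j\nu_jt_rJ_P$, with $\nu_j$ running over $N_P(\Z_p)/t_rN_P(\Z_p)t_r^{-1}$. For $\nu\in N_P(\Q_p)$, the sum $\sum_j\varphi_\theta(\nu\nu_jt_r)$ has one non-zero term if $\nu$ is integral, and none otherwise. So $\varphi_\theta$ is an eigenvector for $[J_Pt_rJ_P]$, with eigenvalue $p^{r(2n-r)/2}\theta_1\cdots\theta_r$.

We need two consequences of the geometric lemma \cite{BZ77}. They hold equally for parabolics of $\GL_n$.
\begin{itemize}
\item[(J1)] The constituents of the Jacquet module of $\pi_p$ along $N_P$, or along $\overline N_P$, are the $\rho_\theta$ for $\theta$ modulo $W_P$. They are pairwise non-isomorphic, and each occurs once.
\item[(J2)] Along $N_P$, the functions supported on the open cell $\overline PN_P$ map onto a subrepresentation $\rho_\theta$, and $\varphi_\theta$ maps to a non-zero spherical vector in it.
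\end{itemize}
In particular the $\varphi_\theta$, for $\theta$ modulo $W_P$, are linearly independent. Counting dimensions, they are a basis of $\pi_p^{J_P}$. Given Lemma \ref{lem:gauss}, Theorem \ref{thm:local} thus follows from the next result.

\subsection{Non-vanishing}

\begin{proposition}
Suppose $P\subset Q$. Then $f_{\varphi_\theta}(w_na)\ne0$ if and only if $\theta$ is $P$-spin.
\end{proposition}

\begin{proof}
\textbf{Step 1: Reduction to $\GL_n$.} Write $P\cap H=P_1\times P_2$. Let $\sigma_1,\sigma_2$ be the principal series of $\GL_n(\Q_p)$ attached to the two halves of $\theta$, and let $\xi_i\in\sigma_i$ be the analogue of $\varphi_\theta$ for $P_i$. In $\pi_p=\Ind_{\overline Q}^G(\sigma_1\otimes\sigma_2)$, the function $\varphi_\theta$ is supported on $\overline QN_Q(\Z_p)$, and equals $\xi_1\otimes\xi_2$ on $N_Q(\Z_p)$.

On functions $F$ supported on $\overline QN_Q$, equivariance of $\Lambda$ forces
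\[
\Lambda(F)=b\Big(\int_{M_n(\Q_p)}F(n(X))\,\psi(-\tr X)\,dX\Big)
\]
for a pairing $b$ on $\sigma_1\otimes\sigma_2$ that transforms by $\eta_p\circ\det$ under the diagonal $\GL_n(\Q_p)$. Take $F=\diag(w_na,1)\varphi_\theta$. As $a$ is integral, $\psi$ is trivial on the support of the integrand, so
\[
f_{\varphi_\theta}(w_na)\doteq b(w_na\xi_1,\xi_2)=b(a\xi_1,w_n\xi_2).
\]

We have $b\ne0$ if and only if $\sigma_2\cong\sigma_1^\vee\otimes\eta_p$. Necessity is clear. For sufficiency we use the construction of Ash--Ginzburg \cite[(1.3), Lems.\ 1.4, 1.5]{AG94}; see also \cite[\S3.3]{DJR20}. When the Satake parameters are distinct, the integral above, with $b$ the canonical pairing, extends by analytic continuation to a Shalika functional on $\pi_p$. By uniqueness \cite{JR96}, this is a multiple of $\Lambda$.

If $b=0$, then $\theta$ is therefore not $P$-spin, and the proposition holds. So assume $b\neq0$.

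\medskip
\textbf{Step 2: Reduction to the Levi.} Write $P_1=M_1N_1$. Let $\rho_1,\rho_2$ be the principal series of $M_1(\Q_p)$ with parameters $(\theta_1,\dots,\theta_n)$ and $(\theta_{1'},\dots,\theta_{n'})$. Then $\theta$ is $P$-spin if and only if $\rho_2\cong\rho_1^\vee\otimes\eta_p$.

Realise $\sigma_1=\Ind_{\overline P_1}\rho_1$, and use $b$ to identify $\sigma_2$ with $\Ind_{\overline P_1}(\rho_1^\vee\otimes\eta_p)$, so that
\[
b(F_1,F_2)=\int_{N_1(\Q_p)}\langle F_1(\nu),F_2(\nu)\rangle\,d\nu.
\]
On $N_1(\Q_p)$, the function $a\xi_1$ is supported on $aN_1(\Z_p)a^{-1}$, where it is a constant non-zero multiple of $\xi_1(1)$. This group is congruent to $1$ modulo $p$, so it fixes $w_n\xi_2$. Hence
\[
b(a\xi_1,w_n\xi_2)\doteq\big\langle\xi_1(1),(w_n\xi_2)(1)\big\rangle.
\]

Evaluation at $1$ maps the Jacquet module of $\sigma_2$ along $\overline N_1$ onto $\rho_1^\vee\otimes\eta_p$. As $P$ is spin, $w_n$ conjugates $P_2$ to $\overline P_1$. By (J2), the image of $w_n\xi_2$ in this Jacquet module is thus a non-zero spherical vector in a subrepresentation $\rho_2$. By (J1), evaluation is injective on $\rho_2$ if $\rho_2\cong\rho_1^\vee\otimes\eta_p$, and is zero on it otherwise. In the first case $(w_n\xi_2)(1)$ is a non-zero spherical vector, so it pairs non-trivially with the spherical vector $\xi_1(1)$. In the second case the pairing vanishes.
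\end{proof}

This completes the proofs of Theorems \ref{thm:local} and \ref{thm:B}.

\end{document}
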